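\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\theoremstyle{remark}
\newtheorem{note}{Note}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}


\title{On Chords, Arcs and Thickness of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

How near can two points of a knot be in space, if the way from one to the
other along the knot is a long detour?  Kusner and Sullivan \cite{KS} turned
this question into a measure of thickness, the distortion thickness.  Their
main theorem bounds it below by a curvature thickness, which sees only the
curvature of the knot and the chords perpendicular to it at both ends.

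Their proof works directly with the infimum that defines distortion
thickness.  This infimum runs over an open set of pairs, so a separate
proposition is needed to describe what a minimizing sequence can do.  The
theorem then follows by contradiction from a form of Schur's lemma.
Later estimates of a similar kind \cite{RS,CKS,BLW} pass through the theory of
normal tubes, three-point circles or reach.

Here we give a shorter proof, which never examines that infimum.  Read as a
statement about every pair of points, the theorem says that a certain
continuous function on a torus is nonnegative.  This need only be checked at
a minimum point, where it takes either one derivative or one integral
(Theorem~\ref{main}).  Both checks are familiar, and the integral is adapted
from \cite{KS}.  Our contribution is the choice of function, which makes the
rest of the argument unnecessary.  We use no preliminary lemmas;
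Section~\ref{earlier} compares the proof with its predecessors.

\section{Notation and Definitions}

Our definitions are those of \cite{KS}.  Let $\gamma\colon\R/L\Z\to\R^n$ be an
embedded rectifiable closed curve, parameterized by arclength.  Two points
$p,q$ of $\gamma$ are joined by a chord of length $|p-q|$ and by two arcs, the
shorter of which has length $d(p,q)$.  Both lengths are continuous on the
torus $\gamma\times\gamma$.  For $p\ne q$, the ratio
$\delta(p,q):=d(p,q)/|p-q|$ is the {\em distortion} of the pair.

\begin{defn}
For $b\ge1$, the {\em distortion thickness} is
$$\tau_b(\gamma):=\inf\bigl\{\,|p-q| : d(p,q)>b\,|p-q|\,\bigr\},$$
with $\inf\emptyset=\infty$.
\end{defn}

When $\gamma$ is $C^{1,1}$, write $T=\gamma'$ for its unit tangent, and
$r:=1/\operatorname{ess\,sup}|T'|$ for its least radius of curvature.  Call a
pair of distinct points {\em doubly self-critical} if its chord is
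perpendicular to $\gamma$ at both ends, and let $c_2$ be the infimal length of
such chords.

\begin{defn}
For $k\ge0$, the {\em curvature thickness} is
$$\sigma_k(\gamma):=\min(kr,c_2)$$
if $\gamma$ is $C^{1,1}$, and is zero otherwise.
\end{defn}

For smooth curves, $\sigma_2$ is the diameter of the thickest embedded normal
tube, by a theorem of Litherland, Simon, Durumeric and Rawdon \cite{LSDR}.
Our proof does not use this.

\section{Comparing the Two Thicknesses}

The parameters $b$ and $k$ are matched by an arc of the unit circle, of length
$2\theta$, with distortion $b$ and chord $k$.

\begin{defn}
Given $b\in(1,\frac\pi2]$, let $\theta\in(0,\frac\pi2]$ be the angle with
$b=\theta/\sin\theta$, and set $k_b:=2\sin\theta$, so that $bk_b=2\theta$.
Set $k_1:=0$.
\end{defn}

The following is Theorem~5.2 of \cite{KS}.

\begin{thm}\label{main}
If $\gamma$ is a closed curve and $1\le b\le\frac\pi2$, then
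$$\tau_b(\gamma)\ge\sigma_{k_b}(\gamma).$$
\end{thm}

\begin{proof}
Write $\sigma=\sigma_{k_b}(\gamma)$.  We may assume $\sigma>0$, so that
$\gamma$ is $C^{1,1}$ and $b>1$.  It suffices to show that the continuous
function
$$F(p,q):=|p-q|-\min\Bigl(\frac{d(p,q)}b,\ \sigma\Bigr)$$
is nonnegative on $\gamma\times\gamma$, for then $|p-q|<d(p,q)/b$ forces
$|p-q|\ge\sigma$.  So let $(p,q)$ be a point where $F$ is least.

If $d(p,q)>b\sigma$, then near $(p,q)$ the function $F$ is the chord length
minus the constant $\sigma$.  A locally shortest chord is perpendicular to
$\gamma$ at both ends, so $F(p,q)\ge c_2-\sigma\ge0$.

If $d(p,q)\le b\sigma$, place the origin of the parameter so that the two
points are $\gamma(\pm a)$, where $2a=d(p,q)\le bk_br=2\theta r$.  For
$|u|\le1$, the tangent moves from $T(0)$ to $T(au)$ along a path on the unit
sphere of length at most $a|u|/r\le\theta|u|$.  The angle between these
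vectors is thus at most $\theta|u|\le\frac\pi2$.  Projecting the chord onto
$T(0)$ gives
$$|p-q|\ \ge\ a\int_{-1}^1T(0)\cdot T(au)\,du
       \ \ge\ a\int_{-1}^1\cos(\theta u)\,du
       \ =\ \frac{d(p,q)}b,$$
so again $F(p,q)\ge0$.
\end{proof}

\begin{exmp}
On the unit circle, with $1<b<\frac\pi2$, the pairs of distortion greater than
$b$ are those with $d(p,q)>2\theta$.  Thus $\tau_b=\sigma_{k_b}=k_b$, and the
theorem is sharp.  Away from the diagonal, $F$ vanishes exactly when
$d(p,q)=2\theta$, which is where the two cases of the proof meet.
\end{exmp}

\begin{note}
The proof uses only those doubly self-critical chords that are local minima of
length, so the others could be left out of $c_2$.  It also applies unchanged to
a link, if we put $d(p,q)=\infty$ for points on different components.  The
function $F$ is still continuous, and such pairs fall under the first case.
\end{note}

Letting $b$ vary recovers the usual chord-arc estimate for thick knots.

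\begin{cor}\label{arcsine}
If $|p-q|<\sigma_2(\gamma)$, then
$$d(p,q)\le2r\arcsin\frac{|p-q|}{2r}.$$
\end{cor}

\begin{proof}
Assume $p\ne q$, and write $|p-q|=2r\sin\phi$ with $0<\phi<\frac\pi2$.  For
$\phi<\theta\le\frac\pi2$ and $b=\theta/\sin\theta$, we have
$|p-q|<\sigma_{k_b}\le\tau_b$, and hence $d(p,q)\le b\,|p-q|$.  As $\theta$
decreases to $\phi$, this bound tends to $2r\phi$.
\end{proof}

\section{Earlier Proofs and Related Estimates}\label{earlier}

The proof in \cite{KS} has three parts.
\begin{enumerate}
\item Proposition~4.3 there shows that a finite $\tau_b$ is either attained at
a doubly self-critical pair, or approached at a pair of distortion exactly
$b$.  This takes a minimizing sequence and a convergent subsequence.  It also
relies on the continuous extension of $\delta$ across the diagonal, which
keeps the two points from merging in the limit.
\item Lemma~5.1 there, a case of Schur's theorem \cite{Chern}, bounds the chord
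of a short arc by projecting it onto the tangent at the midpoint of the arc.
\item The two are combined, and the monotonicity of $x/\sin x$ gives a
contradiction if $\tau_b$ is too small.
\end{enumerate}
We keep the projection from (2), rescaled to a fixed interval so that it
produces the constant $b$ at once.  From (1) we keep only the remark that a
locally shortest chord is doubly self-critical.  The limiting argument in (1)
and all of (3) disappear.  Since $F$ involves no quotient by $|p-q|$, it is
continuous on the whole torus and attains its minimum.  The diagonal needs no
attention, being just the value $a=0$ in the second case.

Rawdon and Simon \cite[Lemma~3]{RS} show that on a $C^2$ knot,
$d(p,q)\ge\frac\pi2\sigma_2$ implies $|p-q|\ge\sigma_2$.  They fix $p$, minimize
the chord over the distant points $q$, and apply Schur's theorem at the
endpoints; this is close in spirit to our argument for $b=\frac\pi2$.  Their
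minimizing chord, however, is known to be perpendicular at only one end, so
they also need the theorem of \cite{LSDR} about such chords.

Cantarella, Kusner and Sullivan \cite[Lemma~5]{CKS} prove the estimate of
Corollary~\ref{arcsine} with $\sigma_2$ in place of $2r$, using Schur's lemma
and the description of thickness by three-point circles.  Boissonnat,
Lieutier and Wintraecken \cite[Theorem~1]{BLW} show that the same inequality
characterizes the reach of any closed set, and \cite{LW} relates that reach to
bottlenecks and a local reach.  For curves, this inequality gives
$$\tau_b\ \ge\ \frac{k_b}2\,\sigma_2\ =\ \min\Bigl(k_br,\ \frac{k_b}2\,c_2\Bigr).$$
That is Theorem~\ref{main} when $b=\frac\pi2$.  For smaller $b$, a further use
of Schur's lemma is needed to remove the factor in front of $c_2$.

\begin{note}
The idea of comparing chord length with a function of arclength, and looking at
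the worst pair, comes from work on curve shortening by Huisken \cite{Hui} and
by Andrews and Bryan \cite{AB}.  Our comparison function $\min(d/b,\sigma)$ is
simple enough that no second variation is needed, which is why $C^{1,1}$ curves
cause no extra trouble.
\end{note}

\begin{thebibliography}{LSDR}

\bibitem[AB]{AB}
Ben Andrews and Paul Bryan.
\newblock Curvature bound for curve shortening flow via distance comparison and
  a direct proof of {G}rayson's theorem.
\newblock {\em J. Reine Angew. Math.} {\bf 653}(2011), 179--187.

\bibitem[BLW]{BLW}
Jean-Daniel Boissonnat, Andr\'e Lieutier, and Mathijs Wintraecken.
\newblock The reach, metric distortion, geodesic convexity and the variation of
  tangent spaces.
\newblock {\em J. Appl. Comput. Topol.} {\bf 3}(2019), 29--58.

\bibitem[CKS]{CKS}
Jason Cantarella, Robert~B. Kusner, and John~M. Sullivan.
\newblock On the minimum ropelength of knots and links.
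\newblock {\em Invent. Math.} {\bf 150}(2002), 257--286.

\bibitem[Che]{Chern}
S.~S. Chern.
\newblock Curves and surfaces in {E}uclidean space.
\newblock In {\em Studies in Global Geometry and Analysis}, pages 16--56.
  Math. Assoc. Amer., 1967.

\bibitem[Hui]{Hui}
Gerhard Huisken.
\newblock A distance comparison principle for evolving curves.
\newblock {\em Asian J. Math.} {\bf 2}(1998), 127--133.

\bibitem[KS]{KS}
Robert~B. Kusner and John~M. Sullivan.
\newblock On distortion and thickness of knots.
\newblock In {\em Topology and Geometry in Polymer Science}, IMA Vol. Math.
  Appl. 103, pages 67--78. Springer, 1998.
\newblock Numbering as in arXiv:dg-ga/9702001.

\bibitem[LW]{LW}
Andr\'e Lieutier and Mathijs Wintraecken.
\newblock Manifolds of positive reach, differentiability, tangent variation,
  and attaining the reach.
\newblock Preprint, 2024, arXiv:2412.04906.

\bibitem[LSDR]{LSDR}
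Richard~A. Litherland, Jon Simon, Oguz Durumeric, and Eric Rawdon.
\newblock Thickness of knots.
\newblock {\em Topology Appl.} {\bf 91}(1999), 233--244.

\bibitem[RS]{RS}
Eric~J. Rawdon and Jonathan Simon.
\newblock {M\"obius} energy of thick knots.
\newblock {\em Topology Appl.} {\bf 125}(2002), 97--109.
\newblock Numbering as in arXiv:math/0108215.

\end{thebibliography}

\end{document}
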